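\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{quest}{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\prt}{\mathbin{\widehat{\otimes}}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdb}{wdb}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Homological dimensions of quantum $L^1$-algebras]{Homological dimensions of the $L^1$-algebras of locally compact quantum groups}
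\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hochschild cohomology, homological bidimension, operator biflatness, locally compact quantum group, Fourier algebra}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 43A20, 46M18; Secondary 46L67, 46L07.}

\begin{abstract}
We solve Johnson's dimension problem for all locally compact quantum groups. If the completely bounded Hochschild cohomology of $L^1(\Gb)$ vanishes for all dual coefficients in a single positive degree, then $L^1(\Gb)$ is operator biflat. The operator weak bidimension of $L^1(\Gb)$ is therefore $0$, $2$ or $\infty$, and we characterize each case. We also show that the operator bidimension is $0$ for finite quantum groups, $2$ for infinite compact Kac algebras, and $\infty$ for all other locally compact quantum groups. In particular, the $L^1$-algebra of a compact quantum group which is not of Kac type has non-zero cohomology in every degree.
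\end{abstract}

\maketitle

\section{Introduction}

Johnson \cite{J} proved that a locally compact group $G$ is amenable exactly when the Hochschild cohomology $H^1(L^1(G),X^*)$ vanishes for all dual Banach bimodules $X^*$. In the same memoir he asked what vanishing in a higher degree says about $G$. Effros and Kishimoto \cite{EK} later drew attention to this \emph{dimension problem}, and Monod and Zhou \cite{MZ} have recently solved it: if $G$ is not amenable, then $L^1(G)$ has non-zero cohomology with dual coefficients in every degree. They first treat free groups, by pulling back bounded classes from quotients, and then use measurable induction based on the Gaboriau--Lyons theorem.

For the Fourier algebra $A(G)$, and more generally for the $L^1$-algebra of a locally compact quantum group $\Gb$, Ruan's work \cite{R95,R96} showed that one should use completely bounded cochains. A new obstruction appears in this setting. Caspers, Lee and Ricard \cite{CLR} proved that a compact quantum group with operator biflat $L^1$-algebra must be of Kac type. Thus $L^1(SU_q(2))$, $0<q<1$, is not operator amenable, although $SU_q(2)$ is amenable and co-amenable. Together with the work of Ruan--Xu \cite{RX} and Aristov \cite{Ar}, their theorem also identifies the compact Kac algebras as the quantum groups with operator biprojective $L^1$-algebra. Crann \cite{Cr} found the same obstruction to biflatness for discrete quantum groups.

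These results do not say whether the obstruction persists in higher degrees. For a completely contractive Banach algebra $A$, the \emph{operator weak bidimension} and the \emph{operator bidimension} are
\begin{align*}
\wdb A&=\inf\{m\ge0: H^{m+1}_{cb}(A,X^*)=0\text{ for all operator $A$-bimodules }X\},\\
\db A&=\inf\{m\ge0: H^{m+1}_{cb}(A,X)=0\text{ for all operator $A$-bimodules }X\}.
\end{align*}
Operator amenability means $\wdb A=0$. Operator biflatness gives $\wdb A\le2$, and operator biprojectivity gives $\db A\le 2$. Johnson's problem now takes the following form.

\begin{quest}\label{question}
What are $\wdb L^1(\Gb)$ and $\db L^1(\Gb)$ for a locally compact quantum group $\Gb$?
\end{quest}

We answer Question \ref{question} with no restriction on $\Gb$. In the first theorem, $W$ denotes the left multiplicative unitary.

\begin{thm}\label{thm-main1}
For a locally compact quantum group $\Gb$ the following are equivalent.
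\begin{enumerate}
\item There is $n\ge1$ such that $H^n_{cb}(L^1(\Gb),X^*)=0$ for all operator bimodules $X$.
\item There is a left invariant mean $\mean$ on $L^\infty(\Gb)$ such that
\begin{equation}\label{eq-inner}
(\mean\otimes id)(W(x\otimes1)W^*)=\mean(x)1,\qquad x\in L^\infty(\Gb).
\end{equation}
\item $L^1(\Gb)$ is operator biflat.
\end{enumerate}
When these conditions hold, $\wdb L^1(\Gb)$ is $0$ if $\Gb$ is co-amenable and $2$ if it is not. When they fail, $\wdb L^1(\Gb)=\infty$.
\end{thm}

\begin{thm}\label{thm-main2}
For a locally compact quantum group $\Gb$,
$$\db L^1(\Gb)=\begin{cases}0&\text{if $\Gb$ is finite,}\\ 2&\text{if $\Gb$ is infinite, compact and of Kac type,}\\ \infty&\text{otherwise.}\end{cases}$$
\end{thm}

In particular, the obstructions found in \cite{CLR} and \cite{Cr} are present in every degree.

\begin{cor}\label{cor-compact}
If $\Gb$ is compact, then $\wdb L^1(\Gb)$ is $0$ when $\Gb$ is of Kac type and co-amenable, $2$ when $\Gb$ is of Kac type and not co-amenable, and $\infty$ when $\Gb$ is not of Kac type. If $\Gb$ is discrete, then $\wdb L^1(\Gb)$ is $0$ when $\Gb$ is amenable and of Kac type, and $\infty$ otherwise.
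\end{cor}

For a locally compact group $G$ the operator space $L^1(G)$ is maximal, so our dimensions are the Banach algebra ones, and \eqref{eq-inner} is automatic. Theorem \ref{thm-main1} then reduces to the Monod--Zhou theorem, which we obtain without free groups or measured group theory. Theorem \ref{thm-main2} says that $\db L^1(G)$ is finite only for compact $G$. On the dual side we get the following.

\begin{cor}\label{cor-Fourier}
Let $G$ be a locally compact group. Then $\db A(G)<\infty$ if and only if $G$ is discrete. If $VN(G)$ has no conjugation invariant state, for instance if $G$ is a connected non-amenable Lie group, then $\wdb A(G)=\infty$.
\end{cor}

The main work lies in showing that a dimension is infinite. Vanishing in degree $m+1$ provides a natural projection of the $m$-cochains onto the $m$-cocycles. We test this projection on a tensor product of $d$ corepresentations, in which we construct a noncommutative version of a random path with vertices $0,\dots,d$. If (2) fails, complete boundedness forces the projection to be \emph{local}: its value at $s_0<\dots<s_m$ only sees the interval $[s_0,s_m]$. Ramsey's theorem shows that a local projection cannot remain bounded as $d\to\infty$. The use of row and column estimates at the two ends, and their amplification by tensor powers, are inspired by \cite{CLR}. The finite values of the dimensions are computed by adapting methods of Helemskii \cite{He} and Selivanov \cite{Se}.

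Section \ref{sec-Prelim} fixes our conventions and records two homological lemmas. Section \ref{sec-proof} contains the proofs of the results above. For operator spaces we follow \cite{BLM,ER}.

\section{Preliminaries}\label{sec-Prelim}

\subsection{Locally compact quantum groups and their $L^1$-algebras}

The facts on quantum groups listed here can be found in \cite{KV1,KV2}. We write $M=L^\infty(\Gb)$, acting standardly on $H=L^2(\Gb)$, and $\widehat M=L^\infty(\widehat\Gb)$. The algebra $A=L^1(\Gb)=M_*$ has product $a*b=(a\otimes b)\Delta$. It acts on $M$ by $x\cdot a=(a\otimes id)\Delta(x)$ and $a\cdot x=(id\otimes a)\Delta(x)$. The multiplicative unitaries $W\in M\vt\widehat M$, $V\in\widehat M'\vt M$ and $\widehat V\in M'\vt\widehat M$ satisfy
\begin{gather*}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\\
(\Delta\otimes id)W=W_{13}W_{23},\qquad (id\otimes\Delta)V=V_{12}V_{13},\qquad \widehat V_{23}W_{12}\widehat V_{23}^*=W_{13}W_{12}.
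\end{gather*}
The slices $(id\otimes\omega)\widehat V$ generate $M'$. Only scalars satisfy $\Delta(x)=x\otimes1$.

The right Haar weight $h$ satisfies $h(\nu\cdot x)=h(x)$ for normal states $\nu$ and positive $x$ of finite weight, and $\Gb$ is compact exactly when $h(1)<\infty$. The slices $(\omega\otimes id)V$ lie in the $C^*$-algebra $C_0(\Gb)$, and the positive elements of finite weight are norm dense in its positive cone.

A \emph{left invariant mean} is a state $\mean$ on $M$ with $\mean(x\cdot a)=a(1)\mean(x)$, and $\Gb$ is \emph{amenable} if there is one. We call $\Gb$ \emph{co-amenable} if $A$ has a bounded approximate identity. A one-sided one suffices \cite[Theorem 3.1]{BT}.

We will amplify maps which need not be normal. If $\Phi:N_1\to N_2$ is a completely bounded map of von Neumann algebras, then $id\otimes\Phi$ is defined on $B(K,K')\vt N_1$ by applying $\Phi$ to matrix entries. It has norm at most $\norm{\Phi}_{cb}$. It commutes with normal completely bounded maps on the first factor, in particular with multiplication by operators between the Hilbert spaces in that factor.

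The unitization $A_+$ is the predual of $\wt M=M\oplus\Comp\subset B(\wt H)$, where $\wt H=H\oplus\Comp$. A \emph{corepresentation} is a unitary $u\in B(K)\vt M$ with $(id\otimes\Delta)u=u_{12}u_{13}$. We put $\wt u=u\oplus1\in B(K)\vt\wt M$. For a normal state $\nu$ of $\wt M$ and $x\in B(K)$, let
$$\alpha_\nu(x)=(id\otimes\nu)(\wt u^*(x\otimes1)\wt u),\qquad \beta_\nu(x)=(id\otimes\nu)(\wt u(x\otimes1)\wt u^*).$$
Then $\alpha_\mu\alpha_\nu=\alpha_{\nu*\mu}$ and $\beta_\mu\beta_\nu=\beta_{\mu*\nu}$.

\subsection{Homological and cohomological tools}

An operator $A$-bimodule is an operator space $X$ with commuting completely bounded actions $A\prt X\to X$ and $X\prt A\to X$. The groups $H^n_{cb}(A,X)$ are the cohomology of $C^n(A,X)=CB(A^{\prt n},X)$ for the Hochschild coboundary $\delta$. By dimension shifting, vanishing in one degree for all bimodules, or for all dual bimodules, implies the same in higher degrees.

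The algebra $A$ is \emph{operator biflat} if $\Delta$ has a left inverse $\theta:M\vt M\to M$ which is a completely bounded bimodule map, that is,
\begin{equation}\label{eq-theta}
\theta\Delta=id,\qquad \Delta\theta=(\theta\otimes id)(id\otimes\Delta)=(id\otimes\theta)(\Delta\otimes id).
\end{equation}
It is \emph{operator biprojective} if $\theta$ can be chosen normal. By \cite[Theorem 2.4]{RX}, $\wdb A=0$ if and only if $A$ is operator biflat and has a bounded approximate identity.

The first lemma is the operator space form of Helemskii's computation \cite{He}. It uses homological algebra relative to complexes which split as operator spaces; see \cite{He,Wood}. In this language $H^n_{cb}(A,X)=\Ext^n(A_+,X)$. The groups $\Ext^n(Y,X)$, $n\geq1$, vanish for all $X$ if $Y$ is a retract of a free bimodule $A_+\prt E\prt A_+$. They vanish for all dual $X$ if $Y^*$ is a retract of the dual of a free bimodule.

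\begin{lem}\label{lem-two}
Suppose that $A$ is operator biflat and $X$ is a dual operator bimodule, or that $A$ is operator biprojective and $X$ is arbitrary. Then $H^n_{cb}(A,X)=0$ for $n\ge3$. If $H^2_{cb}(A,X)=0$, then every completely bounded bimodule map $A\prt A\to X$ has the form
$$a\otimes b\mapsto a\cdot S_1(b)+S_2(a)\cdot b,$$
where $S_1,S_2:A\to X$ are completely bounded right and left module maps, respectively.
\end{lem}

\begin{proof}
Amplifications of $\theta$ show that the duals of $A_+\prt A$ and $A\prt A_+$ are retracts of $(A_+\prt A\prt A_+)^*$. They also show that the duals of $A\prt A$ and $A$ are retracts of $(A_+\prt A\prt A\prt A_+)^*$. These retractions are normal if $\theta$ is. Hence $\Ext^n(\,\cdot\,,X)$ vanishes on all four bimodules for $n\ge1$.

The sequence $0\to A\to A_+\to\Comp\to0$ now gives $H^n_{cb}(A,X)\cong\Ext^n(\Comp,X)$ for $n\ge2$. The latter groups can be computed from the resolution
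$$0\to A\prt A\to(A_+\prt A)\oplus(A\prt A_+)\to A_+\prt A_+\to\Comp\to0,$$
whose first two maps are the diagonal inclusion and the difference of the inclusions. Both assertions follow.
\end{proof}

A corepresentation $U$ on $K$ makes $B(K)$ a dual operator bimodule by $a\cdot x\cdot b=\pi(a)x\pi(b)$, where $\pi(a)=(id\otimes a)U$. We identify $C^m(A,B(K))$ with $B(K)\vt M^{\vt m}$ and write $U_j$ for $U$ acting on $K$ and the $j$-th copy of $M$. With $\Delta_j$ denoting $\Delta$ applied to the $j$-th copy,
\begin{equation}\label{eq-delta}
\delta T=U_1T_{2,\dots,m+1}+\sum_{j=1}^m(-1)^j\Delta_j(T)+(-1)^{m+1}T_{1,\dots,m}U_{m+1}.
\end{equation}
The second lemma is a form of the higher virtual diagonals of \cite{EK,Pa}.

\begin{lem}\label{lem-projection}
Let $m\ge0$ and suppose that $H^{m+1}_{cb}(A,X^*)=0$ for all $X$. There is a completely bounded map $\Theta:\wt M\vt M^{\vt m}\vt\wt M\to M^{\vt m}$ such that, for every corepresentation $U$,
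$$\Pi(T)=(id\otimes\Theta)(\wt U_0T_{1,\dots,m}\wt U_{m+1})$$
defines a projection of $C^m(A,B(K))$ onto the cocycles. If $H^{m+1}_{cb}(A,X)=0$ for all $X$, then $\Theta$ can be chosen normal.
\end{lem}

\begin{proof}
Let $P=A_+\prt A^{\prt m}\prt A_+$ and define $\iota\in C^m(A,P)$ by $\iota(a)=1\otimes a\otimes1$. Let $Z\subset P$ be the closed sub-bimodule generated by the range of $\delta\iota$. Since $\delta\iota$ is a $Z$-valued cocycle, $\delta\iota=\delta g$ for some $g\in C^m(A,Z^{**})$. Thus $\iota-g$ is a $P^{**}$-valued cocycle. Define $\Theta$ on $P^*$ by $\la\Theta(y),a\ra=\la(\iota-g)(a),y\ra$. Under the stronger hypothesis we can take $g$ with values in $Z$, and then $\Theta$ is normal.

The operator $\wt U_0T\wt U_{m+1}$ represents the bimodule map $P\to B(K)$ given by $b\otimes a\otimes b'\mapsto b\cdot T(a)\cdot b'$. Let $\widehat T$ be its weak$^*$ continuous extension to $P^{**}$, which is again a bimodule map. Then $\Pi(T)=\widehat T\circ(\iota-g)$ is a cocycle. If $T$ is a cocycle, then $\widehat T\circ\delta\iota=\delta T=0$. In that case $\widehat T$ vanishes on $Z^{**}$, and $\Pi(T)=T$.
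\end{proof}

\section{Proof of the main results}\label{sec-proof}

\subsection{Steps and paths}

A \emph{step} consists of a corepresentation $u$ on a Hilbert space $K$, a Hilbert space $\mathcal H$ with a unital normal representation of $M$, and a unit vector $\xi\in K\otimes\mathcal H$. Its \emph{initial} and \emph{final states} are the vector states $\varphi$ and $\psi$ on $B(K)$ given by $\xi$ and $u^*\xi$. We associate with the step the convex sets
$$\mathcal L=\{\varphi\circ\alpha_\nu\},\qquad\mathcal R=\{\psi\circ\beta_\nu\},$$
where $\nu$ runs over the normal states of $\wt M$. For a Hilbert space $E$ and $Y\in B(K\otimes E)$, put
\begin{align*}
\ell(Y)&=\norm{(\varphi\otimes id\otimes id)(\wt u_{13}^*Y_{12}^*Y_{12}\wt u_{13})}^{1/2},\\
r(Y)&=\norm{(\psi\otimes id\otimes id)(\wt u_{13}Y_{12}Y_{12}^*\wt u_{13}^*)}^{1/2}.
\end{align*}
These are the norms of the operators $v\mapsto Y\wt u(\xi\otimes v)$ and $v\mapsto Y^*\wt u^*(u^*\xi\otimes v)$ defined on $E\otimes\wt H$. Hence $\ell$ and $r$ are seminorms dominated by the operator norm, with $\ell(ZY)\le\norm Z\ell(Y)$ and $r(YZ)\le r(Y)\norm Z$. For $y\in B(K)$ we have
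$$\ell(y)^2=\sup_{\omega\in\mathcal L}\omega(y^*y),\qquad r(y)^2=\sup_{\omega\in\mathcal R}\omega(yy^*).$$

Let $u'$ be a copy of $u$ or $\wt u$ whose second leg acts on a new Hilbert space, on which $Y$ acts trivially. Then
\begin{equation}\label{eq-absorb}
\ell(Yu')\le\ell(Y),\qquad r(u'Y)\le r(Y).
\end{equation}
Indeed, $\wt u_{13}\wt u_{14}$ is the direct sum of $1$, $u_{13}$, $u_{14}$ and $(id\otimes\Delta)u$, and each of these is the image of $\wt u$ under a normal $*$-homomorphism of the second leg.

Now let $d$ steps $(u_t,K_t,\mathcal H_t,\xi_t)$, $1\le t\le d$, be given, with seminorms $\ell_t,r_t$. We join them into a path in $\bigotimes_t(K_t\otimes\mathcal H_t)$. Write $u_{a,i}$ for $u_a$ acting on $K_a\otimes\mathcal H_i$. For a set $S$ of pairs $(a,i)$, let $u[S]$ be the product of the corresponding unitaries, ordered so that $u_{a,i}$ stands to the left of $u_{a',i'}$ whenever $a\ge a'$ and $i\le i'$. Two factors whose order is not prescribed act on different spaces, so $u[S]$ is well defined. For $0\le s\le t\le d$, put
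\begin{align*}
\eta_{s,t}&=u[\{(a,i):s<i<a\le t\}]\,(\xi_{s+1}\otimes\dots\otimes\xi_t),\\
\zeta_{s,t}&=u[\{(a,i):s<a\le i\le t\}]^*(\xi_{s+1}\otimes\dots\otimes\xi_t),
\end{align*}
with $\eta_{s,s}=\zeta_{s,s}=1\in\Comp$. The \emph{vertices} of the path are the unit vectors
$$\eta_s=\zeta_{0,s}\otimes\eta_{s,d},\qquad0\le s\le d.$$

Let $U=u_d\cdots u_1$ be the tensor product corepresentation on $\mathbf K=\bigotimes_tK_t$. Its copy on $\mathbf K\otimes\mathcal H_s$ is $U_{(s)}=u_{d,s}\cdots u_{1,s}$. Splitting off the factors with $i=s$ gives
$$u_{s,s}\cdots u_{1,s}\,\zeta_{0,s}=\zeta_{0,s-1}\otimes\xi_s,\qquad u_{d,s}\cdots u_{s+1,s}(\xi_s\otimes\eta_{s,d})=\eta_{s-1,d}.$$
Therefore
\begin{equation}\label{eq-path}
U_{(s)}\eta_s=\eta_{s-1},\qquad1\le s\le d.
\end{equation}
Splitting off the factors with $a=t$ instead gives
\begin{align}
\eta_{s,t}&=u_{t,s+1}\cdots u_{t,t-1}(\eta_{s,t-1}\otimes\xi_t)&&(s<t),\label{eq-row1}\\
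\zeta_{t-1,s}&=(u_{t,t+1}\cdots u_{t,s})^*(u_{t,t}^*\xi_t\otimes\zeta_{t,s})&&(t\le s).\label{eq-row2}
\end{align}

\begin{lem}\label{lem-product}
Let $E$ be a Hilbert space, $v\in E$ a unit vector, and $Y_t\in B(K_t\otimes E)$ for $1\le t\le d$. Then, for $0\le s\le d$,
$$\norm{Y_d\cdots Y_{s+1}(\eta_{s,d}\otimes v)}\le\prod_{t>s}\ell_t(Y_t),\qquad \norm{Y_1^*\cdots Y_s^*(\zeta_{0,s}\otimes v)}\le\prod_{t\le s}r_t(Y_t).$$
\end{lem}

\begin{proof}
Put $v_t=Y_t\cdots Y_{s+1}(\eta_{s,t}\otimes v)$. The unitaries in \eqref{eq-row1} commute with $Y_a$ for $a\ne t$. Hence $v_t=Z(\xi_t\otimes v_{t-1})$, where $Z=Y_tu_{t,s+1}\cdots u_{t,t-1}$. Since $Z$ acts trivially on $\mathcal H_t$, \eqref{eq-absorb} yields
$$\norm{v_t}\le\ell_t(Z)\norm{v_{t-1}}\le\ell_t(Y_t)\norm{v_{t-1}}.$$
Similarly, put $v'_t=Y_t^*\cdots Y_s^*(\zeta_{t-1,s}\otimes v)$. By \eqref{eq-row2}, $v'_t=Z^*(u_{t,t}^*\xi_t\otimes v'_{t+1})$, where now $Z=u_{t,t+1}\cdots u_{t,s}Y_t$. Thus $\norm{v'_t}\le r_t(Y_t)\norm{v'_{t+1}}$.
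\end{proof}

The path allows us to evaluate cochains on increasing tuples $\sigma=(s_0<\dots<s_m)$ in $\{0,\dots,d\}$. Let $\Delta_\sigma$ be the representation of $M^{\vt m}$ in which the $j$-th copy of $M$ acts on $\bigotimes_{s_{j-1}<i\le s_j}\mathcal H_i$ by the iterated co-multiplication. For $T\in C^m(A,B(\mathbf K))$, set
$$\la T,\sigma\ra=\la(id\otimes\Delta_\sigma)(T)\eta_{s_m},\eta_{s_0}\ra.$$
Clearly $\abs{\la T,\sigma\ra}\le\norm T$. The operator $(id\otimes\Delta_\sigma)(U_j)=U_{(s_{j-1}+1)}\cdots U_{(s_j)}$ maps $\eta_{s_j}$ to $\eta_{s_{j-1}}$ by \eqref{eq-path}. So \eqref{eq-delta} gives
\begin{equation}\label{eq-Stokes}
\la\delta T,\tau\ra=\sum_{j=0}^{m+1}(-1)^j\la T,\partial_j\tau\ra,\qquad\tau=(s_0<\dots<s_{m+1}),
\end{equation}
where $\partial_j$ deletes $s_j$.

\subsection{An obstruction in every degree}

Throughout this subsection we assume that $H^{m+1}_{cb}(A,X^*)=0$ for all $X$, for a fixed $m\ge0$. We take $\Theta$ and $\Pi$ from Lemma \ref{lem-projection} and put $C=\max(1,\norm\Theta_{cb})$.

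Consider a path of $d$ steps, together with projections $e_t\in B(K_t)$. The role of $e_t$ is to test whether step $t$ has been taken. For $w\in\{0,1\}^d$, let $p_w\in B(\mathbf K)$ be the tensor product whose $t$-th factor is $e_t$ if $w_t=1$ and $1-e_t$ if $w_t=0$. For a tuple $\mathbf w=(w^0,\dots,w^m)$ of such words, put
$$T_{\mathbf w}=p_{w^0}U_1p_{w^1}\cdots U_mp_{w^m}\in C^m(A,B(\mathbf K)).$$
Given $\eps>0$, we consider two locality conditions.
\begin{itemize}
\item[$(\mathrm L_t)$] $\norm{e_t\eta_s}\le\eps$ for $s<t$, and $\abs{\la\Pi T_{\mathbf w},\sigma\ra}\le\eps$ whenever $s_m<t$ and $w^j_t=1$ for some $j$.
\item[$(\mathrm R_t)$] $\norm{(1-e_t)\eta_s}\le\eps$ for $s\ge t$, and $\abs{\la\Pi T_{\mathbf w},\sigma\ra}\le\eps$ whenever $s_0\ge t$ and $w^j_t=0$ for some $j$.
\end{itemize}

\begin{lem}\label{lem-local}
If $(m+1)C\,\ell_t(e_t)\le\eps$, then $(\mathrm L_t)$ holds. If $(m+1)C\,r_t(1-e_t)\le\eps$, then $(\mathrm R_t)$ holds.
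\end{lem}

\begin{proof}
The estimates on the vertices follow from Lemma \ref{lem-product} with $E=\Comp$ and all but one of the $Y_a$ equal to $1$.

For the other estimates, represent the domain of $\Theta$ on $E=\wt H\otimes H^{\otimes m}\otimes\wt H$, and label these legs $0',\dots,(m+1)'$. Reordering factors which act on different spaces, we have
\begin{equation}\label{eq-word}
\wt U_0T_{\mathbf w}\wt U_{m+1}=Y_d\cdots Y_1,\qquad Y_a=\wt u_{a,0'}\,e_a^0\,u_{a,1'}\,e_a^1\cdots u_{a,m'}\,e_a^m\,\wt u_{a,(m+1)'},
\end{equation}
where $e_a^j\in\{e_a,1-e_a\}$ is the $a$-th factor of $p_{w^j}$. Each $Y_a$ is a contraction.

Suppose that $e^j_t=e_t$ for some $j$. Expand the factors $1-e_t$ of $Y_t$ one at a time, starting from the right, until a factor $e_t$ is reached. This writes $Y_t$ as a sum of at most $m+1$ terms $Z\,e_t\,u_{t,(i+1)'}\cdots\wt u_{t,(m+1)'}$ with $\norm Z\le1$. Hence $\ell_t(Y_t)\le(m+1)\ell_t(e_t)$ by \eqref{eq-absorb}.

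Let $s_m<t$. Let $I$ be the isometry $v\mapsto v\otimes\eta_{s_m,d}$ from $\bigotimes_{a\le s_m}K_a$ into $\mathbf K\otimes\bigotimes_{i>s_m}\mathcal H_i$. The map $\Delta_\sigma\Theta$ takes its values in the operators on $\bigotimes_{i\le s_m}\mathcal H_i$, and $\eta_{s_m}=(I\otimes1)\zeta_{0,s_m}$. We may therefore move $I$ inside the amplification of $\Delta_\sigma\Theta$, which gives
\begin{align*}
\abs{\la\Pi T_{\mathbf w},\sigma\ra}&\le\norm{(id\otimes\Delta_\sigma\Theta)\big(Y_d\cdots Y_1(I\otimes1_E)\big)}\\
&\le C\norm{Y_d\cdots Y_{s_m+1}(I\otimes1_E)Y_{s_m}\cdots Y_1}\le C\,\ell_t(Y_t)\le\eps
\end{align*}
by Lemma \ref{lem-product}. This proves $(\mathrm L_t)$.

If $e_t^j=1-e_t$ for some $j$, expand the factors $e_t=1-(1-e_t)$ from the left to get $r_t(Y_t)\le(m+1)r_t(1-e_t)$. For $s_0\ge t$, use the isometry $I':v\mapsto\zeta_{0,s_0}\otimes v$, noting that $\Delta_\sigma\Theta$ involves only the spaces $\mathcal H_i$ with $i>s_0$. The second estimate of Lemma \ref{lem-product} gives
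$$\abs{\la\Pi T_{\mathbf w},\sigma\ra}\le C\norm{Y_1^*\cdots Y_d^*(I'\otimes1_E)}\le C\,r_t(Y_t)\le\eps,$$
which proves $(\mathrm R_t)$.
\end{proof}

\begin{prop}\label{prop-Ramsey}
There are $d\ge1$ and $\eps>0$, depending only on $m$ and $C$, such that no choice of $d$ steps and projections $e_t$ satisfies $(\mathrm L_t)$ and $(\mathrm R_t)$ for all $t$.
\end{prop}

\begin{proof}
We will fix $d$ first and $\eps$ afterwards. Suppose that all the conditions hold. Constants in the $O$-notation depend only on $m$ and $d$.

Let $q_0,\dots,q_d$ be the spectral projections of $N=\sum_te_t$. For a function $f$ on $\{0,\dots,d\}^{m+1}$, put
$$T(f)=\sum_yf(y_0,\dots,y_m)\,q_{y_0}U_1q_{y_1}\cdots U_mq_{y_m},\qquad F_\sigma(f)=\la\Pi T(f),\sigma\ra.$$
By \eqref{eq-delta} we have $\delta T(f)=T(Df)$, where
$$Df(y_0,\dots,y_{m+1})=\sum_j(-1)^jf(y_0,\dots,\widehat{y_j},\dots,y_{m+1}).$$
The linear functionals $F_\sigma$ have four properties.
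\begin{itemize}
\item[(a)] $\abs{F_\sigma(f_0\otimes\dots\otimes f_m)}\le C\prod_j\norm{f_j}_\infty$.
\item[(b)] $\sum_{j=0}^{m+1}(-1)^jF_{\partial_j\tau}=0$ for every $\tau=(s_0<\dots<s_{m+1})$.
\item[(c)] If $Df=0$, then $F_\sigma(f)=f(\sigma)+O(\eps\norm f_\infty)$.
\item[(d)] If $f$ vanishes on $[s_0,s_m]^{m+1}$, then $F_\sigma(f)=O(\eps\norm f_\infty)$.
\end{itemize}
Property (a) holds because $T(f_0\otimes\dots\otimes f_m)=f_0(N)U_1\cdots U_mf_m(N)$. Property (b) is \eqref{eq-Stokes} for the cocycle $\Pi T(f)$. In (c) we have $\Pi T(f)=T(f)$, and the claim follows from \eqref{eq-path} and $\norm{(1-q_s)\eta_s}\le d\eps$. For (d), write $T(f)=\sum_{\mathbf w}f(|w^0|,\dots,|w^m|)T_{\mathbf w}$, where $|w|=\sum_tw_t$. If $|w^j|>s_m$, then $w^j_t=1$ for some $t>s_m$. If $|w^j|<s_0$, then $w^j_t=0$ for some $t\le s_0$. So $(\mathrm L_t)$ or $(\mathrm R_t)$ applies to every non-zero term.

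We show that (a)--(d) are incompatible. Let $\chi_t$ be the indicator function of $[t,d]$, and write $(f_0\wedge\dots\wedge f_m)(y)=\det[f_i(y_j)]$. Expansion along the first row gives $D(f_0\wedge\dots\wedge f_m)=1\wedge f_0\wedge\dots\wedge f_m$. For a subset
\begin{equation}\label{eq-interlace}
s_0<t_0<s_1<t_1<\dots<t_m<s_{m+1}
\end{equation}
of $\{0,\dots,d\}$, put $\tau=(s_0,\dots,s_{m+1})$ and
$$c_j=F_{\partial_j\tau}(\chi_{t_0}\wedge\dots\wedge\chi_{t_m}),\qquad0\le j\le m+1.$$
Since $\chi_{t_m}$ vanishes on $[s_0,s_m]$, (d) gives $c_{m+1}=O(\eps)$. In $c_0$ we may replace $\chi_{t_0}$ by $1$, up to $O(\eps)$, again by (d). The function $1\wedge\chi_{t_1}\wedge\dots\wedge\chi_{t_m}$ is annihilated by $D$, and its value at $\partial_0\tau$ is the determinant of a triangular matrix with unit diagonal. Thus $c_0=1+O(\eps)$ by (c). For $\eps$ small enough, (b) gives
\begin{equation}\label{eq-middle}
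\sum_{j=1}^m\abs{c_j}\ge\frac12
\end{equation}
for every subset \eqref{eq-interlace}. When $m=0$ this is a contradiction, with $d=2$.

Let $m\ge1$. By (a), $\abs{c_j}\le C':=(m+1)!\,C$. Partition the disc of radius $C'$ into finitely many cells of diameter at most $1/(8m)$. Colour each subset \eqref{eq-interlace} by the cells containing $c_1,\dots,c_m$. Fix an integer $k>4mC'$. By the finite Ramsey theorem we can choose $d$, depending only on $m$ and $C$, so that there is a set $S$ of $2m+6k$ points all of whose $(2m+3)$-element subsets have the same colour. By \eqref{eq-middle}, there are $1\le j\le m$ and $c\in\Comp$ with $\abs c\ge1/(2m)$ such that $c_j$ lies in the cell of $c$ for all these subsets.

Fix $s_0,t_0,\dots,s_{j-1}$ to be the first $2j-1$ points of $S$, and $s_{j+1},t_{j+1},\dots,s_{m+1}$ to be the last $2(m-j)+1$ points. Let $a_1<\dots<a_{3k}$ be every second one of the remaining $6k$ points. With $\sigma=(s_0,\dots,s_{j-1},s_{j+1},\dots,s_{m+1})$, consider
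$$B(g,g')=F_\sigma(\chi_{t_0}\wedge\dots\wedge\chi_{t_{j-2}}\wedge g\wedge g'\wedge\chi_{t_{j+1}}\wedge\dots\wedge\chi_{t_m}).$$
This is an alternating bilinear form of norm at most $C'$ for the supremum norms. If $p<q$, some point of $S$ between $a_p$ and $a_q$ can serve as $s_j$. Therefore $B_{p,q}:=B(\chi_{a_p},\chi_{a_q})$ lies in the cell of $c$.

For $1\le i\le k$, put $g_i=\chi_{a_{3i-2}}-\chi_{a_{3i-1}}$ and $g_i'=\chi_{a_{3i-1}}-\chi_{a_{3i}}$. Then
$$\abs{B(g_i,g'_i)}=\abs{B_{3i-2,3i-1}-B_{3i-2,3i}+B_{3i-1,3i}}\ge\abs c-\frac2{8m}\ge\frac1{4m}.$$
The $g_i$ are indicator functions of disjoint intervals, and so are the $g_i'$. Choose $\abs{\lambda_i}=1$ with $\lambda_iB(g_i,g'_i)\ge0$. Averaging over independent signs $\epsilon_i$, we get
$$\frac k{4m}\le\sum_i\abs{B(g_i,g_i')}=\mathbb E\,B\Big(\sum_i\epsilon_i\lambda_ig_i,\sum_i\epsilon_ig_i'\Big)\le C'.$$
This contradicts the choice of $k$.
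\end{proof}

\begin{prop}\label{prop-distance}
For every step, the norm distance between $\mathcal L$ and $\mathcal R$ is zero.
\end{prop}

\begin{proof}
Suppose the distance is positive. By the Hahn--Banach theorem and an affine rescaling, there is a self-adjoint $x\in B(K)$ with $\omega(x)\le-1$ on $\mathcal L$ and $\omega(x)\ge1$ on $\mathcal R$. Put $y=\exp(\lambda x/2)$. For small $\lambda>0$ we have $y^{\pm2}\le1\pm\lambda x+\lambda^2\norm x^2$, and hence
$$\ell(y),\ r(y^{-1})\le\rho:=(1-\lambda+\lambda^2\norm x^2)^{1/2}<1.$$

Join $k$ copies of the given step into a path. We regard this path as a single new step, with corepresentation $U$ and vector $\eta_0$, where $M$ acts on $\mathcal H^{\otimes k}$ by the iterated co-multiplication. By \eqref{eq-path} its final state is given by $\eta_k$. Write $\ell',r'$ for its seminorms. Apply Lemma \ref{lem-product} with $E=\wt H$, first to $Y_t=y\wt u_t$ and then to $Y_t=\wt u_ty^{-1}$. Using \eqref{eq-absorb}, we obtain
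$$\ell'(y^{\otimes k})\le\rho^k,\qquad r'((y^{\otimes k})^{-1})\le\rho^k.$$
Let $e$ be the spectral projection of $y^{\otimes k}$ for $[1,\infty)$. Since $e\le(y^{\otimes k})^2$ and $1-e\le(y^{\otimes k})^{-2}$, we have $\ell'(e)\le\rho^k$ and $r'(1-e)\le\rho^k$.

Take $d$ and $\eps$ from Proposition \ref{prop-Ramsey}, and choose $k$ with $(m+1)C\rho^k\le\eps$. By Lemma \ref{lem-local}, $d$ copies of the new step, each with the projection $e$, satisfy all the conditions $(\mathrm L_t)$ and $(\mathrm R_t)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main1}}

$(1)\Rightarrow(2)$. In this part $\alpha$ and $\beta$ refer to the corepresentation $V$. Let $\varphi_1,\dots,\varphi_k$ be normal states of $B(H)$, and let $\mu_1,\dots,\mu_k$ be normal states of $M$. On $K=\Comp^k\otimes H$ take $u=1\otimes V$. Let $\omega_j$ be the $j$-th diagonal state of $B(\Comp^k)$. The normal state $\frac1k\sum_j\omega_j\otimes\varphi_j\otimes\mu_j$ of $B(K)\vt M$ is given by a unit vector in $K\otimes(H\otimes\ell^2)$, so it defines a step. The initial and final states of this step are
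$$\frac1k\sum_j\omega_j\otimes\varphi_j\qquad\text{and}\qquad\frac1k\sum_j\omega_j\otimes(\varphi_j\circ\beta_{\mu_j}).$$
By Proposition \ref{prop-distance}, suitable normal states $\nu,\nu'$ of $\wt M$ make
$$\sum_j\norm{\varphi_j\circ(\alpha_\nu-\beta_{\mu_j}\beta_{\nu'})}$$
as small as we wish. Consequently there are nets $(\nu_i),(\nu_i')$ such that $\alpha_{\nu_i}-\beta_\mu\beta_{\nu_i'}\to0$ in the point-weak$^*$ topology, for every normal state $\mu$ of $M$. Passing to a subnet, we may assume that $\alpha_{\nu_i}$ and $\beta_{\nu'_i}$ converge to unital completely positive maps $\Phi$ and $\Psi$ on $B(H)$. Then
$$\Phi=\beta_\mu\Psi\qquad\text{for every normal state $\mu$ of $M$.}$$
In particular, $\beta_\mu\Phi=\beta_{\mu*\mu}\Psi=\Phi$.

For $x\in M$ we have $\beta_\nu(x)=\nu\cdot x$. Hence $\Psi$ and $\Phi$ preserve $M$ and restrict to right $A$-module maps on it. The identity $\beta_\mu\Phi=\Phi$ gives $\Delta(\Phi(x))=\Phi(x)\otimes1$ for $x\in M$. Thus $\Phi(x)=\mean(x)1$ for a state $\mean$ of $M$, and the module property says that $\mean$ is left invariant.

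We use the other description of $\Phi$ to obtain \eqref{eq-inner}. For $\omega\in B(H)_*$, put $\gamma_\omega(x)=(id\otimes\omega)(W(x\otimes1)W^*)$. This is a normal map on $B(H)$ which preserves $M$. From $V_{12}W_{13}V_{12}^*=W_{13}W_{23}$ we get $W_{13}V_{12}^*=V_{12}^*W_{13}W_{23}$, and so
$$W_{13}V_{12}^*x_1V_{12}W_{13}^*=V_{12}^*W_{13}x_1W_{13}^*V_{12},\qquad x\in B(H).$$
Therefore $\gamma_\omega$ commutes with every $\alpha_\nu$, and hence with $\Phi$. For $x\in M$ this reads $\mean(\gamma_\omega(x))=\omega(1)\mean(x)$, which is \eqref{eq-inner}.

\medskip
$(2)\Rightarrow(3)$. Condition \eqref{eq-inner} says that $\mean$ is inner invariant for $\widehat\Gb$ in the sense of Crann \cite{Cr}. The averaging below is of the kind used in \cite{RX,Cr}. For $T\in M\vt M$, put
$$Y=WTW^*\in M\vt B(H),\qquad\theta(T)=(\mean\otimes id)(Y).$$
The map $\theta$ is unital and completely positive, and $\theta\Delta=id$.

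Since $\widehat V_{23}$ commutes with $T_{12}$, we have $\widehat V_{23}Y_{12}\widehat V_{23}^*=W_{13}Y_{12}W_{13}^*$. Apply $\mean$ to the first leg, and use \eqref{eq-inner} on the slices $(id\otimes\omega)Y$. This gives $\widehat V(\theta(T)\otimes1)\widehat V^*=\theta(T)\otimes1$. So $\theta(T)$ commutes with $M'$, that is, $\theta(T)\in M$.

Since $V_{23}$ commutes with $W_{12}$, we have $V_{23}Y_{12}V_{23}^*=W_{12}(id\otimes\Delta)(T)W_{12}^*$. Applying $\mean$ to the first leg gives $\Delta\theta=(\theta\otimes id)(id\otimes\Delta)$. Finally,
$$W_{23}(\Delta\otimes id)(T)W_{23}^*=W_{13}^*(\Delta\otimes id)(Y)W_{13}.$$
Applying $\mean$ to the second leg and using left invariance, we find
$$(id\otimes\theta)(\Delta\otimes id)(T)=W^*(1\otimes\theta(T))W=\Delta\theta(T).$$
Thus $\theta$ satisfies \eqref{eq-theta}.

\medskip
$(3)\Rightarrow(1)$ is contained in Lemma \ref{lem-two}.

\medskip
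It remains to compute $\wdb A$ when $A$ is operator biflat. We know that it is at most $2$, and that it is $0$ if $\Gb$ is co-amenable. So we assume $\wdb A\le1$ and prove co-amenability, following Selivanov \cite{Se}. Apply Lemma \ref{lem-two} to the inclusion of $A\prt A$ in its bidual. We obtain module maps $S_1,S_2:A\to(A\prt A)^{**}$ such that
\begin{equation}\label{eq-split}
\la x,a\ra\la y,b\ra=\la S_1(b),(x\cdot a)\otimes y\ra+\la S_2(a),x\otimes(b\cdot y)\ra
\end{equation}
for $a,b\in A$ and $x,y\in M$.

Let $\pi:M\prt_AA\to M$ and $\pi':A\prt_AM\to M$ be the maps induced by the actions. For $z\in M$, the formula $b\otimes y\mapsto\la S_1(b),z\otimes y\ra$ defines a functional on $A\prt_AM$ of norm at most $\norm{S_1}_{cb}\norm z$. The symmetric statement holds for $S_2$. The functionals of norm at most one on $M\prt_AA$ are exactly the maps $x\otimes a\mapsto\la\Lambda x,a\ra$, with $\Lambda$ a completely contractive right module map on $M$. Those on $A\prt_AM$ correspond in the same way to left module maps $\Lambda'$. Substitute $\Lambda x$ and $\Lambda'y$ for $x$ and $y$ in \eqref{eq-split}, extend linearly, and take the supremum over $\Lambda,\Lambda'$. We get
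$$\norm w\norm{w'}\le\norm{S_1}_{cb}\norm{\pi w}\norm{w'}+\norm{S_2}_{cb}\norm w\norm{\pi'w'}$$
for all $w\in M\prt_AA$ and $w'\in A\prt_AM$.

It follows that one of $\pi,\pi'$ is bounded below, say $\pi$. By the Hahn--Banach theorem there is $\epsilon\in M^*=A^{**}$ with $\la\epsilon,x\cdot a\ra=\la x,a\ra$ for all $x$ and $a$. This means $a\cdot\epsilon=a$ for all $a\in A$. By the theorems of Goldstine and Mazur, $A$ has a bounded right approximate identity, so $\Gb$ is co-amenable. The case of $\pi'$ is symmetric. \qed

\subsection{Proof of Theorem \ref{thm-main2}}

Suppose that $H^{m+1}_{cb}(A,X)=0$ for all $X$, and choose $\Theta$ normal. We first show that $\Gb$ is compact. Assume it is not, and take $d$ and $\eps$ from Proposition \ref{prop-Ramsey}. Fix a unit vector $\xi^0\in H$. We use steps with
$$K_t=\mathcal H_t=H,\qquad u_t=V,\qquad\xi_t=\xi^0\otimes\xi'_t,$$
and projections $e_t$ such that $1-e_t$ has finite rank. We choose $e_1,\xi_1',e_2,\xi_2',\dots$ in this order, so that $(\mathrm L_t)$ and $(\mathrm R_t)$ hold whatever the later choices are.

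\smallskip
\emph{Choice of $e_t$.} Let $\sigma$ satisfy $s:=s_m<t$. The map $\Delta_\sigma\Theta$ is normal and completely bounded. It therefore has the form $R'^*\varrho(\cdot)R$, with $\varrho$ a unital normal representation and $R,R'$ bounded operators (see \cite{BLM}). Use the factorization \eqref{eq-word} in the representation $\varrho$. The unitaries $u_{a,i}$ with $a>t$ and $i>s$ commute with $Y_t\cdots Y_1R$. So \eqref{eq-row1} gives
$$\abs{\la\Pi T_{\mathbf w},\sigma\ra}\le\norm{R'}\norm{Y_t\cdots Y_1R\,\eta_s}=\norm{R'}\norm{Y_tv},$$
where
$$v=u_{t,s+1}\cdots u_{t,t-1}\big(\xi^0\otimes Y_{t-1}\cdots Y_1R(\zeta_{0,s}\otimes\eta_{s,t-1})\big)$$
and $\xi^0$ is placed in $K_t$. As $\sigma$ and $\mathbf w$ vary, there are finitely many such vectors $v$, and they depend only on the earlier choices.

Let $1-e_t$ increase to $1$ through the finite rank projections. If $w^j_t=1$ for some $j$, then $Y_t\to0$ strongly, because multiplication is strongly continuous on bounded sets. Likewise, for $s<t$,
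$$\norm{e_t\eta_s}=\norm{e_tu_{t,s+1}\cdots u_{t,t-1}(\xi^0\otimes\eta_{s,t-1})}\to0.$$
Hence we can fix $e_t$ so that $(\mathrm L_t)$ holds.

\smallskip
\emph{Choice of $\xi_t'$.} Put $f=(\omega_{\xi^0}\otimes id)(V((1-e_t)\otimes1)V^*)$. This is a finite sum of elements $bb^*$ with $b$ a slice of $V$, so $f$ is a positive element of $C_0(\Gb)$. Given $\kappa>0$, choose $f'\ge0$ with $h(f')<\infty$ and $\norm{f-f'}\le\kappa$.

A normal weight is the supremum of the normal positive functionals below it \cite{Ha}, and $h(1)=\infty$. So for every $\kappa'>0$ there is a normal state $\mu\le\kappa'h$. Take $\kappa'$ with $\kappa'h(f')\le\kappa$, and let $\xi'_t$ implement $\mu$. The final state of step $t$ is then $\omega_{\xi^0}\circ\beta_\mu$. By right invariance of $h$,
$$r_t(1-e_t)^2=\sup_\nu\mu(\nu\cdot f)\le\kappa+\kappa'\sup_\nu h(\nu\cdot f')\le2\kappa,$$
where $\nu$ runs over the normal states of $\wt M$. For small $\kappa$, Lemma \ref{lem-local} gives $(\mathrm R_t)$.

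\smallskip
These choices contradict Proposition \ref{prop-Ramsey}, so $\Gb$ is compact. By Theorem \ref{thm-main1}, $A$ is operator biflat. Hence $\Gb$ is of Kac type by \cite[Theorem 1.1]{CLR}.

Conversely, let $\Gb$ be compact and of Kac type. Then $A$ is operator biprojective \cite{RX,Ar}, so $\db A\le2$ by Lemma \ref{lem-two}. If $\Gb$ is finite, then $A$ is a finite direct sum of matrix algebras and $\db A=0$.

Suppose, finally, that $\Gb$ is infinite and $\db A\le1$. By Theorem \ref{thm-main1}, $A$ has a bounded approximate identity $(a_i)$. By Lemma \ref{lem-two}, \eqref{eq-split} holds with $S_1,S_2$ taking values in $A\prt A$. Choose pairwise inequivalent irreducible corepresentations $u^1,u^2,\dots$, and let $x_k=(\dim u^k)^{-1}\sum_ju^k_{jj}$. The $x_k$ are bounded and orthogonal for the Haar state, so they tend to $0$ weak$^*$. The orthogonality relations provide $b_k\in A$ with $(id\otimes b_k)u^k=1$. Then $b_k\cdot x_k=x_k\cdot b_k=x_k$ and $\la x_k,b_k\ra=1$, so \eqref{eq-split} gives
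$$F(k,l):=\la S_1(b_l),x_k\otimes x_l\ra=1-\la S_2(b_k),x_k\otimes x_l\ra.$$
Since $S_1(b_l)$ and $S_2(b_k)$ are normal, $\lim_kF(k,l)=0$ and $\lim_lF(k,l)=1$.

On the other hand, let $\omega\in(M\vt M)^*$ be a weak$^*$ cluster point of $(S_1(a_i))$. Then
$$F(k,l)=\lim_i\la S_1(a_i*b_l),x_k\otimes x_l\ra=\lim_i\la S_1(a_i),x_k\otimes x_l\ra=\omega\big((x_k\otimes1)(1\otimes x_l)\big).$$
As $\omega$ is a coefficient of a $*$-representation, $F(k,l)=\la v_l,v'_k\ra$ for two bounded sequences in a Hilbert space. Passing to weakly convergent subsequences shows that the two iterated limits agree. This contradiction proves $\db A=2$. \qed

\subsection{Proof of the corollaries}

For compact $\Gb$, operator biflatness of $A$ is equivalent to the Kac property \cite{RX,CLR}. A discrete $\Gb$ is co-amenable, so by Theorem \ref{thm-main1} its weak bidimension is $0$ or $\infty$. If it is $0$, then $\Gb$ is amenable by Theorem \ref{thm-main1}, and it is of Kac type because $A$ is operator biflat \cite[Section 5]{Cr}. Conversely, an amenable discrete Kac algebra has operator amenable $L^1$-algebra \cite[Theorem 4.5]{R96}. This proves Corollary \ref{cor-compact}.

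The first assertion of Corollary \ref{cor-Fourier} is Theorem \ref{thm-main2} for $\Gb=\widehat G$. For this quantum group, \eqref{eq-inner} says that
$$\mean\Big(\int_Gf(s)\lambda_s^*x\lambda_s\,ds\Big)=\mean(x)\int_Gf(s)\,ds,\qquad f\in L^1(G),\ x\in VN(G).$$
Conjugating $x$ by some $\lambda_g$ amounts to translating $f$, so $\mean$ is conjugation invariant. If $G$ is a connected Lie group, then $VN(G)$ is injective \cite{Co}. Composing a conjugation invariant state with a conditional expectation $B(L^2(G))\to VN(G)$, and restricting to $L^\infty(G)$, then produces an invariant mean on $G$. So no such state exists when $G$ is not amenable. \qed

\end{document}
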